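# A short proof of well-posedness for the fractional Caginalp system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colli and Gilardi proved well-posedness for a phase field system with fractional operators and a nonsmooth potential, using two nested approximations. We give a short, self-contained proof for both constant and nonconstant latent heat. After one integration in time, the equations make sense for step functions. A single stability estimate then gives uniqueness, continuous dependence and convergence of the Euler scheme. Compact resolvents are not needed.

## 1. The theorem and previous work

Let $\Omega\subset\mathbb R^3$ be bounded and open. Let $H=L^2(\Omega)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Fix $T>0$, abbreviate $L^p(0,T;Y)$ to $L^p(Y)$, and similarly for $H^1$. Put
$$X=L^2(H),\qquad (Iv)(t)=\int_0^t v(s)\,ds.$$

Let $S,R$ be self-adjoint operators in $H$, whose domains $V,W$ carry the graph norms. The setting of [CG] is $S=A^r$, $R=B^\sigma$, where $r,\sigma>0$ and $A,B$ are nonnegative self-adjoint operators with compact resolvents.

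Let $\hat\beta:\mathbb R\to[0,\infty]$ be convex and lower semicontinuous (l.s.c.), with $\hat\beta(0)=0$. Put $\beta=\partial\hat\beta$ and $j(v)=\int_\Omega\hat\beta(v)$. Let $\pi,\ell:\mathbb R\to\mathbb R$ be Lipschitz, with $\Lambda=\sup|\ell|<\infty$. Assume one of the following:

- **(a)** $\ell$ is constant;
- **(b)** $V\subset L^p(\Omega)$ continuously and $W\subset L^q(\Omega)$ compactly, for some $p,q\in[1,\infty]$ with $1/p+2/q=1$.

The problem is to find $(\theta,\varphi)$ with initial value $(\theta_0,\varphi_0)$ such that, for a.e. $t$,
$$\theta'+\ell(\varphi)\varphi'+S^2\theta=f,\tag{1}$$
$$\bigl(\varphi'+\pi(\varphi)-\ell(\varphi)\theta,\varphi-v\bigr)+\bigl(R\varphi,R(\varphi-v)\bigr)+j(\varphi)\le j(v)\quad\forall v\in W.\tag{2}$$

**Theorem 1.** *Let $f\in X$, $\theta_0\in V$, $\varphi_0\in W$ and $j(\varphi_0)<\infty$. There is a unique solution with*
$$\begin{gathered}\theta\in H^1(H)\cap L^\infty(V)\cap L^2(D(S^2)),\\ \varphi\in H^1(H)\cap L^\infty(W),\qquad j(\varphi)\in L^1(0,T).\end{gathered}\tag{3}$$
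*These norms are bounded in terms of $T,|\Omega|,\ell,\pi$ and a bound for $\|f\|_X+\|\theta_0\|_V+\|\varphi_0\|_W+j(\varphi_0)$. If $\delta$ denotes the difference between two solutions, or between their data, then*
$$\|\delta\theta\|_X+\|I\delta\theta\|_{L^\infty(V)}+\|\delta\varphi\|_{L^\infty(H)\cap L^2(W)}\le K\bigl(\|I\delta f\|_X+\|\delta\theta_0\|+\|\delta\varphi_0\|\bigr).\tag{4}$$
*In case (a), $K$ depends only on $\ell$, $\operatorname{Lip}\pi$ and $T$. In case (b), it also depends on the embeddings and on the bounds just described.*

This contains the main well-posedness theorem of [CG] in both its forms, Theorems 2.3 and 2.8.

**Previous proofs.** The only proof I know in the generality of [CG] is the original one, on which the later paper [CGS1] also relies. It regularizes $\hat\beta$ and solves the regularized problem by a Galerkin method. It then removes the two approximations in turn, each with its own estimates and its own application of the Aubin–Lions–Simon theorem. Uniqueness is a separate argument.

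For the Laplacian and constant $\ell$, Colli and Kurima [CK] use time discretization. They solve each step by Yosida regularization, work with several interpolants, and prove convergence and an error estimate separately. Another route is to invoke the existence theory for subdifferential flows [B, Theorem 3.6]; see [DKS] for related systems. This places the construction inside the quoted theorem.

**What is new.** Lemma 2 below is a stability estimate for the time-integrated system that requires no time derivative of $\theta$ or $\varphi$. It applies equally to solutions and to the step functions of an Euler scheme, so the uniqueness proof is also the convergence proof.

We need no regularization, Galerkin system, piecewise linear interpolant, fixed point theorem or Aubin–Lions theorem. We quote no existence theorem for differential equations. The cancellation of the coupling terms, used throughout [CG], is also unnecessary. Cases (a) and (b) differ in one inequality.

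The ingredients have precedents. Testing the integrated heat equation with $\delta\theta$ is classical and is used in [CG, §3]. The scheme is a variant of those in [VV, CK]. Cauchy estimates for Euler approximations appear in [CL, NSV], and for a phase field system in [K]. The last step is Minty's trick [M].

Sections 2 and 3 contain the entire proof. Section 4 is a supplement that derives the other results of [CG], with a necessary correction to the statement about $\sigma\to0$.

## 2. Stability

### Convex preliminaries

Let $\Phi:H\to[0,\infty]$ be convex and l.s.c., with $\Phi(0)=0$. Recall that $\xi\in\partial\Phi(u)$ means $\Phi(u)\le\Phi(v)+(\xi,u-v)$ for all $v$. Adding two such inequalities shows that $\partial\Phi$ is monotone.

For $x\in H$ and $h>0$, the functional $\Phi+\|\cdot-x\|^2/(2h)$ has a minimizer $u=J_h^\Phi x$, since minimizing sequences are Cauchy by the parallelogram law. Comparing $u$ with $u+s(v-u)$ and letting $s\downarrow0$ gives
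$$(x-u)/h\in\partial\Phi(u).$$
By monotonicity, this inclusion determines $u$, and $J_h^\Phi$ is 1-Lipschitz.

We use the functionals
$$\Psi(v)=\tfrac12\|Rv\|^2+j(v),\qquad E(v)=\tfrac12\|Sv\|^2,$$
set to $+\infty$ outside $W$ and $V$ respectively. They are l.s.c. by Fatou's lemma and the closedness of $R$ and $S$. The same comparison shows that $\xi\in\partial\Psi(u)$ implies $u\in W$ and
$$(Ru,R(u-v))+j(u)\le j(v)+(\xi,u-v)\quad\forall v\in W.\tag{5}$$
The converse follows from convexity of the square. Likewise $\partial E=S^2$, since $S$ is self-adjoint.

Put
$$G=G(\theta,\varphi)=\ell(\varphi)\theta-\pi(\varphi),\qquad L(s)=\int_0^s\ell.$$
By (5), inequality (2) says exactly that $G-\varphi'\in\partial\Psi(\varphi)$. For two pairs $(\theta_i,\varphi_i)$,
$$\delta G=\ell(\varphi_1)\,\delta\theta-\delta[\pi(\varphi)]+\theta_2\,\delta[\ell(\varphi)].\tag{6}$$
By dominated convergence, $G$ is therefore continuous from $H\times H$ to $H$ and from $X\times X$ to $X$.

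If $\xi_i\in\partial\Psi(\varphi_i)$ and $\|\theta_i\|_V\le M$, then for a constant $\kappa$,
$$(\delta G-\delta\xi,\delta\varphi)\le-\tfrac12\|R\delta\varphi\|^2+\tfrac14\|\delta\theta\|^2+\kappa\|\delta\varphi\|^2.\tag{7}$$
Indeed, adding two copies of (5) gives $(\delta\xi,\delta\varphi)\ge\|R\delta\varphi\|^2$. In case (a), the last term of (6) vanishes, and $\kappa=\Lambda^2+\operatorname{Lip}\pi$ works. In case (b), Hölder's inequality bounds the contribution of that term by
$$CM\|\delta\varphi\|_{L^q}^2\le\tfrac12\|\delta\varphi\|_W^2+C_M\|\delta\varphi\|^2.$$
This is Ehrling's inequality: if no such $C_M$ existed, some bounded sequence in $W$ would have $\|v_n\|_{L^q}=1$ and $\|v_n\|\to0$, contrary to (b).

### The integrated system

Call a triple $(\theta,\varphi,\xi)$ *admissible* if
$$\theta\in L^\infty(V)\cap L^2(D(S^2)),\qquad\varphi,\xi\in X,\qquad\xi(t)\in\partial\Psi(\varphi(t))\ \text{ for a.e. }t.$$
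Taking $v=0$ in (5) shows that then $\varphi\in L^2(W)$. To such a triple associate
$$a=\theta+L(\varphi)+IS^2\theta,\qquad b=\varphi+I\bigl(\xi-G(\theta,\varphi)\bigr).$$

For $\varphi\in H^1(H)$, the scalar chain rule at a.e. point of $\Omega$ gives $L(\varphi)'=\ell(\varphi)\varphi'\in X$. Hence a solution, with $\xi=G-\varphi'$, is an admissible triple satisfying
$$a=a_*:=\theta_0+L(\varphi_0)+If,\qquad b=\varphi_0.\tag{8}$$
Conversely, let an admissible triple satisfy (8). The second equation gives $\varphi\in H^1(H)$, $\varphi(0)=\varphi_0$ and (2). The first then gives $\theta\in H^1(H)$, $\theta(0)=\theta_0$ and (1).

**Lemma 2.** *Take two admissible triples with $\|\theta_i\|_{L^\infty(V)}\le M$. Let $z\in H$ and $\rho=\delta b-z$. Then*
$$\begin{aligned}&\|\delta\theta\|_X^2+\|I\delta\theta\|_{L^\infty(V)}^2+\|\delta\varphi\|_{L^2(W)}^2+\|\delta\varphi-\rho\|_{L^\infty(H)}^2\\&\qquad\le C\bigl(\|z\|^2+\|\delta a\|_X^2+\|\rho\|_X^2+\|\rho\|_X\|\delta G-\delta\xi\|_X\bigr),\end{aligned}$$
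*where $C$ depends only on $T,\Lambda,\kappa$.*

*Proof.* Put
$$w=I\delta\theta\in H^1(D(S^2)),\qquad y=\delta\varphi-\rho=z+I(\delta G-\delta\xi)\in H^1(H).$$
Test $\delta\theta+S^2w=\delta a-\delta[L(\varphi)]$ with $\delta\theta=w'$. Since $L$ is $\Lambda$-Lipschitz,
$$\tfrac12\tfrac{d}{dt}\|Sw\|^2+\tfrac12\|\delta\theta\|^2\le\|\delta a\|^2+\Lambda^2\|\delta\varphi\|^2.$$
Also,
$$\tfrac12\tfrac d{dt}\|y\|^2=(\delta G-\delta\xi,\delta\varphi-\rho).$$
Adding these relations and using (7), we get
$$\begin{aligned}&\tfrac12\tfrac d{dt}\bigl(\|Sw\|^2+\|y\|^2\bigr)+\tfrac14\|\delta\theta\|^2+\tfrac12\|R\delta\varphi\|^2\\&\qquad\le\|\delta a\|^2+2(\Lambda^2+\kappa)\bigl(\|y\|^2+\|\rho\|^2\bigr)+\|\rho\|\,\|\delta G-\delta\xi\|.\end{aligned}$$
Apply Gronwall's lemma, with $w(0)=0$ and $y(0)=z$. The remaining parts of the graph norms are controlled by $\|w(t)\|^2\le T\|\delta\theta\|_X^2$ and $\delta\varphi=y+\rho$. ∎

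## 3. Proof of Theorem 1

**Uniqueness and continuous dependence.** For two solutions, take $z=\delta\varphi_0$ in Lemma 2. By (8), $\rho=0$ and
$$\|\delta a\|_X\le\|I\delta f\|_X+\sqrt T\,\bigl(\|\delta\theta_0\|+\Lambda\|\delta\varphi_0\|\bigr).$$
This gives (4) and uniqueness. In case (b), the construction below bounds $M$ in terms of the data.

**The scheme.** Let $h=T/N$, and let $f^k$ be the mean of $f$ on $((k-1)h,kh]$. Start from $(\theta^0,\varphi^0)=(\theta_0,\varphi_0)$ and write $G^k=G(\theta^k,\varphi^k)$. For $k=1,\dots,N$, solve in turn
$$\varphi^k-\varphi^{k-1}+h\xi^k=hG^{k-1},\qquad\xi^k\in\partial\Psi(\varphi^k),\tag{9}$$
$$\theta^k-\theta^{k-1}+hS^2\theta^k=hf^k-L(\varphi^k)+L(\varphi^{k-1}).\tag{10}$$
This takes one application of $J_h^\Psi$ and one of $J_h^E$.

**The bound.** Both equations have the form
$$d^k+\zeta^k=g^k,\qquad d^k=(u^k-u^{k-1})/h,\qquad\zeta^k\in\partial\Phi(u^k).$$
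Consequently
$$2\Phi(u^k)-2\Phi(u^{k-1})\le2h(\zeta^k,d^k)=h\bigl(\|g^k\|^2-\|d^k\|^2-\|\zeta^k\|^2\bigr).$$
Summing and using $u^n=u^0+h\sum_{k=1}^n d^k$, we obtain
$$\|u^n\|^2+\Phi(u^n)+h\sum_{k=1}^n\bigl(\|d^k\|^2+\|\zeta^k\|^2\bigr)\le C\Bigl(1+h\sum_{k=1}^n\|g^k\|^2\Bigr).\tag{11}$$
In this step, constants depend only on the quantities listed after (3).

Let $s_n=1+h\sum_{k=0}^{n-1}\|G^k\|^2$. For (9), the right side of (11) is $Cs_n$. For (10), it is then also at most $Cs_n$, because
$$\|g^k\|\le\|f^k\|+\Lambda\|\varphi^k-\varphi^{k-1}\|/h.$$
Hence
$$\|G^n\|^2\le C\bigl(1+\|\theta^n\|^2+\|\varphi^n\|^2\bigr)\le Cs_n.$$
Thus $s_{n+1}\le(1+Ch)s_n$, and so $s_n\le e^{CT}$ for $n\le N$.

Let $(\theta_h,\varphi_h,\xi_h)$ equal $(\theta^k,\varphi^k,\xi^k)$ on $((k-1)h,kh]$. This triple is admissible, and we have shown that
$$\sup_t\bigl(\|\theta_h\|_V+\|\varphi_h\|_W+j(\varphi_h)\bigr)+\|S^2\theta_h\|_X+\|\xi_h\|_X+\max_k\|G^k\|\le C.\tag{12}$$

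**The limit.** Summing (9) and (10) gives, for $t\in((k-1)h,kh]$,
$$a_h(t)-a_*(t)=\int_t^{kh}(f-S^2\theta_h),$$
$$b_h(t)-\varphi_0=h(G^0-G^k)+(kh-t)(G^k-\xi^k).$$
By (12), both are $O(h)$ in $X$. Lemma 2 with $z=0$ therefore gives
$$\|\theta_h-\theta_{h'}\|_X^2+\|\varphi_h-\varphi_{h'}\|_X^2\le C(h+h').$$
So $\theta_h\to\theta$ and $\varphi_h\to\varphi$ in $X$.

Along a subsequence, these convergences hold in $H$ for a.e. $t$, while $\xi_h\rightharpoonup\xi$ and $S^2\theta_h\rightharpoonup S^2\theta$ weakly in $X$. The bounds (12) pass to the limit by lower semicontinuity. Equations (8) hold because $G$ and $L$ are continuous and $I$ is bounded and linear.

It remains to check that $\xi\in\partial\Psi(\varphi)$ a.e. Define $u=J_1^\Psi(\varphi+\xi)\in X$ pointwise in time. Then $\eta=\varphi+\xi-u\in\partial\Psi(u)$ a.e., and monotonicity gives
$$0\le(\xi_h-\eta,\varphi_h-u)_X\longrightarrow(\xi-\eta,\varphi-u)_X=-\|\varphi-u\|_X^2.$$
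Hence $u=\varphi$ and $\eta=\xi$. The limit is an admissible triple satisfying (8), so it is a solution. The bounds for (3) follow from (12) and the equations. ∎

## 4. Supplement: the other results of [CG]

### 4.1 Time regularity ([CG, Theorems 2.5 and 2.10])

**Proposition 3.** *If there is some $\xi_0\in\partial\Psi(\varphi_0)$, then $\varphi'\in L^\infty(H)\cap L^2(W)$.*

Under the hypotheses of [CG], one can take $\xi_0=R^2\varphi_0+\beta^\circ(\varphi_0)$, where $\beta^\circ$ is the minimal section of $\beta$.

*Proof.* Extend $(\theta,\varphi,\xi)$ by $(\theta_0,\varphi_0,\xi_0)$ for $t<0$, and now let $\delta u(t)=u(t)-u(t-h)$. On $(0,T)$,
$$(\delta\varphi)'=\delta G-\delta\xi+\mathbf 1_{(0,h)}\bigl(G(\theta_0,\varphi_0)-\xi_0\bigr).$$
We have $\delta\varphi(0)=0$, and $\|\delta\theta\|_X+\|\delta\varphi\|_X\le Ch$ by (3). Testing with $\delta\varphi$ and using (7) gives
$$\|\delta\varphi\|_{L^\infty(H)}^2+\|R\delta\varphi\|_X^2\le Ch^2+Ch\|\delta\varphi\|_{L^\infty(H)}.$$
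Thus $\delta\varphi/h$ is bounded in $L^\infty(H)\cap L^2(W)$. Let $h\to0$. ∎

### 4.2 The pointwise equation ([CG, Propositions 2.4 and 2.9])

We use two standard facts [B, Chapter II]. First, the Yosida approximation $\beta_\varepsilon$ is the derivative of a convex function $\hat\beta_\varepsilon\ge0$, which increases to $\hat\beta$ as $\varepsilon\downarrow0$. Second, for $u,\eta\in H$, we have $\eta\in\partial j(u)$ if and only if $\eta\in\beta(u)$ a.e. in $\Omega$.

**Proposition 4.** *Suppose $\beta_\varepsilon(v)\in W$ and $(R\beta_\varepsilon(v),Rv)\ge0$ for all $v\in W$ and $\varepsilon>0$. Then $R^2\varphi\in X$ and $G-\varphi'-R^2\varphi\in\beta(\varphi)$ a.e.*

*Proof.* For $v\in H$, let $v_\tau=(1+\tau R^2)^{-1}v$, which tends to $v$ as $\tau\downarrow0$. By convexity,
$$\int_\Omega\bigl(\hat\beta_\varepsilon(v)-\hat\beta_\varepsilon(v_\tau)\bigr)\ge\tau\bigl(\beta_\varepsilon(v_\tau),R^2v_\tau\bigr)\ge0,$$
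so $j(v_\tau)\le j(v)$. If $\xi\in\partial\Psi(u)$, testing (5) with $u_\tau$ gives
$$\tau\|R^2u_\tau\|^2=(Ru_\tau,R(u-u_\tau))\le(Ru,R(u-u_\tau))\le\tau(\xi,R^2u_\tau).$$
Hence $u\in D(R^2)$ and $\|R^2u\|\le\|\xi\|$. Testing (5) with $v_\tau$ and letting $\tau\downarrow0$ now gives $\xi-R^2u\in\partial j(u)$. Apply this to $u=\varphi(t)$. ∎

### 4.3 Long-time behavior ([CG, Theorem 2.14])

**Proposition 5.** *Suppose $V,W$ embed compactly in $H$, and $f\in L^1(0,\infty;H)\cap L^2(0,\infty;H)$. Suppose also that $\hat\beta(s)+\hat\pi(s)\ge\alpha s^2-C$, where $\hat\pi'=\pi$ and $\alpha>0$. Then the weak $\omega$-limit set in $H\times H$ is nonempty, and each of its points is stationary:*
$$S\theta_\omega=0,\qquad G(\theta_\omega,\varphi_\omega)\in\partial\Psi(\varphi_\omega).$$

*Proof.* Let $(\Phi,u,\zeta)$ be $(\Psi,\varphi,\xi)$ or $(E,\theta,S^2\theta)$, and extend $u$ by $u(0)$ to negative times. Integrate
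$$\Phi(u(s))-\Phi(u(s-h))\le\bigl(\zeta(s),u(s)-u(s-h)\bigr)$$
over $(0,t)$, divide by $h$, and let $h\downarrow0$. Lower semicontinuity gives $\Phi(u(t))\le\Phi(u(0))+\int_0^t(\zeta,u')$.

For $\Phi=\Psi$, adding (1) tested with $\theta$ yields
$$\tfrac12\|\theta(t)\|^2+\Psi(\varphi(t))+\int_\Omega\hat\pi(\varphi(t))+\int_0^t\bigl(\|\varphi'\|^2+\|S\theta\|^2\bigr)\le C+C\sup_{[0,t]}\|\theta\|,$$
with $C$ independent of $t$. For $\Phi=E$, we get
$$\|S\theta(t)\|^2+\int_0^t\|\theta'\|^2\le\|S\theta_0\|^2+\int_0^t\|f-\ell(\varphi)\varphi'\|^2.$$
Thus $\theta',\varphi',S\theta\in L^2(0,\infty;H)$. The orbit is bounded in $V\times W$, hence relatively compact in $H\times H$. So limit points exist, and weak ones are strong.

Suppose $(\theta,\varphi)(t_n)\to(\theta_\omega,\varphi_\omega)$ with $t_n\to\infty$. Choose times $\tau_n\in(t_n,t_n+1)$ at which (2) holds, such that $\|\varphi'(\tau_n)\|+\|S\theta(\tau_n)\|\to0$. Then $(\theta,\varphi)(\tau_n)$ has the same limit. The conclusion follows because $G$ is continuous and the graphs of $S$ and $\partial\Psi$ are closed. ∎

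### 4.4 The limit $\sigma\to0$ ([CG, Theorem 7.1])

Let $B$ be as in [CG], with orthonormal eigenbasis $B\eta_i=\mu_i\eta_i$, and let $P$ be the orthogonal projection onto $\ker B$. Write $\Psi_\sigma$ for $\Psi$ with $R=B^\sigma$, and $\Psi_0$ for $\Psi$ with $R=1-P$.

As in [CG], let $\ell$ be constant, and suppose that
$$(f_\sigma,\theta_{0,\sigma},\varphi_{0,\sigma})\to(f,\theta_0,\varphi_0)\ \text{ in }X\times V\times H,\qquad\Psi_\sigma(\varphi_{0,\sigma})\le C.$$
Let $(\theta_\sigma,\varphi_\sigma)$ be the corresponding solutions. Since $j(\varphi_0)<\infty$, Theorem 1 with $R=1-P$ gives a unique solution $(\theta,\varphi)$ of the proposed limit problem. Its phase equation is
$$\varphi'+\varphi-P\varphi+\beta(\varphi)+\pi(\varphi)\ni\ell\theta.\tag{13}$$

The arXiv version of [CG] asserts convergence to this solution for every $B$ when $\pi(s)=-\gamma s$, $\gamma\ge0$. (I have not compared the journal version.) The density argument that ends its proof needs an additional hypothesis, and without one the assertion is false.

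**Counterexample.** Let $\{x_k\}$ be dense in $\Omega$, and put
$$m(x)=1+\sum_{k\ge1}2^{-k}|x-x_k|^{-1}.$$
Then $m\in H$, and $m$ is essentially unbounded on every nonempty open subset of $\Omega$. Polynomial multiples of $m$ are dense in $H$: if $g$ is orthogonal to them, all moments of $gm\in L^1(\Omega)$ vanish, so $g=0$. Gram–Schmidt therefore gives an orthonormal basis $\eta_i=mp_i$ with polynomials $p_i$.

Define $B$ by choosing increasing eigenvalues $\mu_i\ge\bigl(2^i(1+\sup_\Omega|p_i|)\bigr)^i$. If $v\in D(B^\sigma)$ with $\sigma>0$, then $|(v,\eta_i)|\le C\mu_i^{-\sigma}$, so $\sum_i(v,\eta_i)p_i$ converges uniformly. Thus $v/m$ is continuous, and $v$ is either zero or essentially unbounded.

Let $\hat\beta$ be $0$ on $[-1,1]$ and $+\infty$ elsewhere. Take $\ell=1$, $\pi=0$, and fixed data $f=0$, $\varphi_0=0$, $\theta_0\ne0$. Then $\varphi_\sigma\equiv0$ for every $\sigma>0$. But $\varphi\equiv0$ in (13) would force $\theta\equiv0$, a contradiction.

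The following hypothesis repairs the statement. It is essentially the one imposed in [CGS2] for a Cahn–Hilliard system.

**(D)** Whenever $j(v)<\infty$, there are $v_n\in\mathcal D:=\bigcup_{\sigma>0}D(B^\sigma)$ with $v_n\to v$ in $H$ and $j(v_n)\to j(v)$.

By cutoff, mollification and Jensen's inequality, (D) holds if $C_c^\infty(\Omega)\subset\mathcal D$. This covers the usual elliptic operators.

**Proposition 6.** *Under (D), for any Lipschitz $\pi$, both $\theta_\sigma\to\theta$ and $\varphi_\sigma\to\varphi$ strongly in $C([0,T];H)$ and weakly in $H^1(H)$. Moreover, $\theta_\sigma\to\theta$ weakly star in $L^\infty(V)\cap L^2(D(S^2))$.*

*Proof.* We first prove convergence of resolvents by the standard Mosco argument [A]. We have $\|B^\sigma v\|^2=\sum_{\mu_i>0}\mu_i^{2\sigma}(v,\eta_i)^2$. Hence $\Psi_\sigma\to\Psi_0$ on $\mathcal D$, by dominated convergence. Fatou's lemma and the weak lower semicontinuity of $j$ give $\Psi_0(v)\le\liminf\Psi_\sigma(v_\sigma)$ whenever $v_\sigma\rightharpoonup v$.

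Fix $x\in H$. Let $x_\sigma=J_1^{\Psi_\sigma}x$ be the minimizer of $F_\sigma=\Psi_\sigma+\frac12\|\cdot-x\|^2$. Since $\|x_\sigma\|\le\|x\|$, passing to weakly convergent subsequences shows that $\liminf F_\sigma(x_\sigma)\ge F_0(x_0)$. By strong convexity, for $v\in\mathcal D$,
$$\limsup\tfrac12\|x_\sigma-v\|^2\le\limsup\bigl(F_\sigma(v)-F_\sigma(x_\sigma)\bigr)\le F_0(v)-F_0(x_0).$$
Letting $v\to x_0$ as in (D) proves that $x_\sigma\to x_0$.

Now let $(\theta,\varphi,\xi)$ be the triple of the limit problem, and put $u_\sigma=J_1^{\Psi_\sigma}(\varphi+\xi)$. By dominated convergence, $u_\sigma\to\varphi$ in $X$. The triple $(\theta,u_\sigma,\varphi+\xi-u_\sigma)$ is admissible for $R=B^\sigma$, and its pair $(a,b)$ tends to $(a_*,\varphi_0)$ in $X\times X$.

Compare it with the triple of $(\theta_\sigma,\varphi_\sigma)$ by Lemma 2, with $z=0$. The constant in that lemma and the bounds in Theorem 1 are independent of $\sigma$. Hence $\theta_\sigma\to\theta$ and $\varphi_\sigma\to\varphi$ in $X$. The same bounds give the weak convergences. Uniform convergence follows by applying $\|u(t)\|^2\le\|u(0)\|^2+2\|u\|_X\|u'\|_X$ to the differences. ∎
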